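\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}

\title{On parametric rates in the global attractor of a reaction-diffusion equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a scalar reaction-diffusion equation on the two-dimensional torus, started from an unknown point of its global attractor. Konen and Nickl showed that the solution map has a Lipschitz inverse on the attractor, and that $N$ noisy point measurements taken at a single time determine the initial condition and all later states at rate $1/\sqrt N$. We give an elementary proof of both theorems. They follow from one inequality, which is obtained by locating the maximum of two scalar functions of time. No inertial manifold, fixed point theorem, Dirichlet ratio or backward uniqueness theorem is used.
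\end{abstract}

\section{Introduction}

Let $\Omega=\R^2/\Z^2$, and write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\Omega)$. Consider the dynamical system $S_t\theta=u_\theta(t)$ in $L^2(\Omega)$ generated by
\begin{equation}\label{pde}
\begin{aligned}
\frac{\partial u}{\partial t}-\Delta u&=f(u)&&\text{on }(0,\infty)\times\Omega,\\
u(0,\cdot)&=\theta&&\text{on }\Omega.
\end{aligned}
\end{equation}
We assume that $f\in C^3(\R)$ and that there are $p>2$, $\alpha_1>\alpha_2>0$, $k\ge0$ and $L\in\R$ with
\begin{equation}\label{cond}
-k-\alpha_1|r|^p\le rf(r)\le k-\alpha_2|r|^p,\qquad f'(r)\le L,\qquad\forall\ r\in\R.
\end{equation}
The long-time behaviour of the system is described by its global attractor $\A$. This is a non-empty compact subset of $L^2(\Omega)$ which attracts bounded sets and satisfies $S_t\A=\A$ for all $t\ge0$.

Suppose that the system starts at an unknown $\theta_0\in\A$, and that at one fixed time $t>0$ we observe
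\begin{equation}\label{model}
Y_i=u_{\theta_0}(t,X_i)+\varepsilon_i,\qquad i=1,\dots,N.
\end{equation}
Here the $X_i$ are uniform on $\Omega$, the $\varepsilon_i$ are standard normal, and all these variables are independent. We write $\Prob_{\theta_0}$ for the law of the sequence $(Y_i,X_i)_{i\ge1}$ and $\E_{\theta_0}$ for the corresponding expectation.

Recovering $\theta_0$ means solving a parabolic equation backwards in time. Over a Sobolev ball of initial conditions one can expect only logarithmic rates, as \citet{NT} showed for the Navier-Stokes equations. \citet{KN} discovered that on the attractor of \eqref{pde} the rate is parametric. The purpose of this note is to give a short proof of their main result (Theorem~1.1 there, with its uniform version, Theorem~2.4), which we obtain in the following form.

\begin{theorem}\label{main}
Let $f\in C^3(\R)$ satisfy \eqref{cond}. There are $C,\mu>0$, depending only on $f$, such that for every $t>0$ and $N\ge1$ there is an $\A$-valued estimator $\hat\theta_N$, based on $(Y_i,X_i)_{i=1}^N$ from \eqref{model}, with
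\begin{equation}\label{risk}
\sup_{\theta_0\in\A}\E_{\theta_0}\Big[\sup_{\tau\ge0}e^{-2\mu|\tau-t|}\|u_{\hat\theta_N}(\tau)-u_{\theta_0}(\tau)\|^2\Big]\le\frac CN.
\end{equation}
In particular, for every $\tau\ge0$ and uniformly in $\theta_0\in\A$,
\[
\|\hat\theta_N-\theta_0\|=O_{\Prob_{\theta_0}}\Big(\frac{e^{\mu t}}{\sqrt N}\Big),\qquad
\|u_{\hat\theta_N}(\tau)-u_{\theta_0}(\tau)\|=O_{\Prob_{\theta_0}}\Big(\frac{e^{\mu|\tau-t|}}{\sqrt N}\Big).
\]
\end{theorem}

Any fixed number of Fourier coefficients of $u_{\theta_0}(t)$ can be estimated at rate $1/\sqrt N$ by sample means. It is therefore enough to show that finitely many of these coefficients control the whole trajectory.

\begin{theorem}\label{stab}
Let $f$ be as in Theorem~\ref{main}. There is $\mu>0$, depending only on $f$, such that
\begin{equation}\label{key}
\|u_\theta(\tau)-u_\vartheta(\tau)\|\le\sqrt2\,e^{\mu|\tau-t|}\,\|Pu_\theta(t)-Pu_\vartheta(t)\|,\qquad\forall\ \theta,\vartheta\in\A,\quad t,\tau\ge0,
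\end{equation}
where $P$ is the orthogonal projector onto the span of the eigenfunctions of $-\Delta$ with eigenvalue below $\mu$. In particular, $\|\theta-\vartheta\|\le\sqrt2\,e^{\mu t}\|u_\theta(t)-u_\vartheta(t)\|$.
\end{theorem}

The last assertion is Theorem~1.2 of \citet{KN}. Their proof establishes an absorbing ball and composition estimates in $H^2(\Omega)$ in order to apply the inertial manifold theorem of \citet{FST}. The manifold yields a reverse Poincar\'e inequality, which is turned into stability by backward uniqueness and a bound on the Dirichlet ratio. We need none of these steps. Instead we multiply the difference of two trajectories by $e^{\mu s}$, with $\mu$ in a wide gap of the spectrum of $-\Delta$, and compare the energies of its low and high frequencies. When the high-frequency energy is the larger of the two it decreases, and when the low-frequency energy is the larger it increases. Both vanish at time $-\infty$. So the largest value that either takes up to time $t$ is that of the low-frequency energy at time $t$, which gives \eqref{key} for $\tau\le t$.

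The spectral gap, the exponential weight and the two energy inequalities are borrowed from the theory of inertial manifolds, and estimates of the form \eqref{key} are known there. The closest statement we know is at the end of Section~2 of \citet{K}, for the complex Ginzburg-Landau equation. It is proved by the Lyapunov-Perron method, which is presented for self-adjoint problems in \citet{Mi} and in Sections~2.2--2.3 of \citet{Z}: one inverts a linear operator on a weighted space of trajectories, applies the contraction principle, and recovers bounds at fixed times by smoothing. Another route is the method of invariant cones, see \citet{MS} and Section~2 of \citet{Z}. There one first shows that low frequencies dominate high ones at each time, and then integrates the low-frequency equation backwards. A related comparison of modes underlies the ODE lemma of \citet{MZ}. Our contribution is the shortcut: one first-derivative test gives backward stability and the reduction to finitely many modes together, and the statistical theorem requires nothing more.

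\begin{remark}[Scope of the argument]
The only results on \eqref{pde} that we quote are the textbook facts on solutions and on $\A$ stated in Section~\ref{sec:sol}. Our own arguments use just one continuous derivative of $f$. Like the original proof, they require large gaps in the spectrum of $-\Delta$, so they do not settle the conjectures of \citet{KN} on higher dimensions and the Navier-Stokes equations. That paper also has auxiliary estimates for points of the inertial manifold outside $\A$. These are not part of its main theorems and are not considered here.
\end{remark}

\section{Proofs of main results}

We prove Theorem~\ref{stab} first and then deduce Theorem~\ref{main}. Three standard facts are used, all of which are verified in Section~\ref{sec:back}.
\begin{itemize}
\item[(a)] For $\theta\in\A$, the solution $u_\theta$ extends to a strong solution $u_\theta:\R\to\A$ (Section~\ref{sec:sol}).
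\item[(b)] There is $R=R(f)$ with $\|\theta\|_{L^\infty(\Omega)}\le R$ for all $\theta\in\A$ (Lemma~\ref{sup}). We set $K=1+\max_{|r|\le R}|f'(r)|$.
\item[(c)] There is $\mu\ge3K$ at distance at least $3K$ from every eigenvalue of $-\Delta$ (Lemma~\ref{gap}).
\end{itemize}
With this $\mu$, let $P$ be as in Theorem~\ref{stab} and let $Q=\mathrm{Id}-P$.

\begin{proof}[Proof of Theorem~\ref{stab}]
For $s\in\R$ put $w(s)=u_\theta(s)-u_\vartheta(s)$ and $z(s)=e^{\mu s}w(s)$. Then
\[
z'=(\Delta+\mu)z+g,\qquad g=e^{\mu s}\big(f(u_\theta)-f(u_\vartheta)\big),
\]
and $\|g\|\le K\|z\|$ by (b). Let $a=\|Pz\|^2$ and $b=\|Qz\|^2$, so that $\|z\|^2=a+b$. By (c), we have $\Delta+\mu\ge3K$ on the range of $P$ and $\Delta+\mu\le-3K$ on the range of $Q$. Testing the equation with $Pz$ and with $Qz$ thus gives, for almost every $s$,
\begin{equation}\label{ab}
\begin{aligned}
\tfrac12a'&\ge3Ka-K(a+b)=K(2a-b),\\
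\tfrac12b'&\le-3Kb+K(a+b)=-K(2b-a).
\end{aligned}
\end{equation}
We claim that $M=\sup_{s\le t}\max\{a(s),b(s)\}$ equals $a(t)$. We may assume $M>0$. The functions $a$ and $b$ are locally absolutely continuous, and they tend to $0$ as $s\to-\infty$ because $\A$ is bounded. Hence $M$ is attained at some $s_0\le t$.

If $b(s_0)=M$, then $2b-a>0$ near $s_0$. By \eqref{ab}, $b$ is strictly decreasing there and exceeds $M$ just before $s_0$, which is impossible. So $a(s_0)=M$, and $2a-b>0$ near $s_0$. By \eqref{ab}, $a$ exceeds $M$ just after $s_0$, which forces $s_0=t$. This proves the claim.

For $\tau\le t$ we obtain $\|z(\tau)\|^2\le2M=2\|Pz(t)\|^2$, which is \eqref{key}. For $\tau>t$, the energy inequality $\frac12(\|w\|^2)'\le K\|w\|^2$ gives $\|w(\tau)\|\le e^{K(\tau-t)}\|w(t)\|$. Since $K\le\mu$, \eqref{key} then follows from the case $\tau=t$.
\end{proof}

The estimator below is the minimum distance estimator of \citet{KN}, with a finite net in place of their dense sequence, and the variance calculation is the same as theirs.

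\begin{proof}[Proof of Theorem~\ref{main}]
Let $e_1,\dots,e_n$ be a real orthonormal basis of the range of $P$, and set
\[
G(\theta)=Pu_\theta(t),\qquad\hat G=\sum_{j=1}^n\Big(\frac1N\sum_{i=1}^NY_ie_j(X_i)\Big)e_j.
\]
The variable $Y_ie_j(X_i)$ has mean $\langle u_{\theta_0}(t),e_j\rangle$ and, by (b), second moment at most $R^2+1$. Hence
\[
\E_{\theta_0}\|\hat G-G(\theta_0)\|^2\le\frac{n(R^2+1)}N.
\]
As $G(\A)$ is a bounded subset of a finite-dimensional space, there is a finite list of points of $\A$ whose images under $G$ form an $N^{-1/2}$-net of $G(\A)$. Let $\hat\theta_N$ be the first point minimising $\|G(\cdot)-\hat G\|$ over this list. It is a measurable function of the data, and
\[
\|G(\hat\theta_N)-G(\theta_0)\|\le\|G(\hat\theta_N)-\hat G\|+\|\hat G-G(\theta_0)\|\le2\|\hat G-G(\theta_0)\|+N^{-1/2}.
\]
By \eqref{key}, the expectation in \eqref{risk} is therefore at most
\[
2\,\E_{\theta_0}\|G(\hat\theta_N)-G(\theta_0)\|^2\le\frac{16n(R^2+1)+4}{N}.
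\]
This proves \eqref{risk}, since $n$ and $R$ depend only on $f$. The rates in probability follow from Markov's inequality.
\end{proof}

Both theorems are now proved. For completeness we also recover the reverse Poincar\'e inequality on $\A$, and the stability estimate without the factor $\sqrt2$, from Proposition~2.2 and Corollary~2.3 of \citet{KN}. It is known that backward Lipschitz bounds imply inequalities of this kind by parabolic smoothing; see Section~3 of \citet{PR}, which builds on \citet{Ro}.

\begin{corollary}\label{poincare}
Let $C_\A=\sqrt2(1+K)e^\mu$. For all $\theta,\vartheta\in\A$ and $t\ge0$,
\[
\|\nabla(\theta-\vartheta)\|\le C_\A\|\theta-\vartheta\|,\qquad
\|\theta-\vartheta\|\le e^{(C_\A^2+K)t}\|u_\theta(t)-u_\vartheta(t)\|.
\]
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{poincare}]
The difference $w$ of two solutions in $\A$ satisfies $\|w'-\Delta w\|\le K\|w\|$. Testing with $w$ and with $-\Delta w$, and using Young's inequality in the second case, we get
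\begin{equation}\label{energy}
\big|\tfrac12(\|w\|^2)'+\|\nabla w\|^2\big|\le K\|w\|^2,\qquad(\|\nabla w\|^2)'\le K^2\|w\|^2.
\end{equation}
Thus $(s\|\nabla w\|^2+\|w\|^2)'\le(K^2+2K)\|w\|^2$ for almost every $s\in[0,1]$. Integrating and using \eqref{key},
\[
\|\nabla w(1)\|^2\le(1+K)^2\max_{0\le s\le1}\|w(s)\|^2\le C_\A^2\|w(1)\|^2.
\]
Since $S_1\A=\A$, this is the first inequality. Inserting it in \eqref{energy} gives $\frac12(\|w\|^2)'\ge-(C_\A^2+K)\|w\|^2$, which implies the second.
\end{proof}

\section{Background material}\label{sec:back}

\subsection{Reaction-diffusion equations and the global attractor}\label{sec:sol}

We use the same classical existence theory as \citet{KN}; see \citet{Ma} and Chapters~8, 10 and 11 of \citet{R}. Under \eqref{cond}, for each $\theta\in L^2(\Omega)$ and $T>0$, problem \eqref{pde} has a unique weak solution
\[
u_\theta\in C([0,T],L^2(\Omega))\cap L^2([0,T],H^1(\Omega))\cap L^p((0,T)\times\Omega).
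\]
If $\theta\in H^1(\Omega)$, which in two dimensions is contained in $L^p(\Omega)$, the solution is strong: it lies in $C([0,T],H^1(\Omega))\cap L^2([0,T],H^2(\Omega))$, and its time derivative lies in $L^2([0,T],L^2(\Omega))$. The semigroup $(S_t)$ has a global attractor $\A$. About $\A$ we use only that it is non-empty, bounded in $L^2(\Omega)$, and satisfies $S_t\A=\A$ for all $t\ge0$.

To obtain fact (a), let $\theta^{(0)}=\theta\in\A$ and choose successively $\theta^{(j)}\in\A$ with $S_1\theta^{(j)}=\theta^{(j-1)}$. The formula $u_\theta(s)=S_{s+j}\theta^{(j)}$ for $s\ge-j$ consistently defines a solution $u_\theta:\R\to\A$. Any choice of preimages will do. This solution belongs to $H^1(\Omega)$ at almost every time, hence at arbitrarily early times, so it is strong on every bounded interval. In particular it is locally absolutely continuous with values in $L^2(\Omega)$, and the energy identities in this note hold at almost every time.

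\subsection{An $L^\infty$ bound on the attractor}

Fact (b) follows from the usual truncation argument; compare Chapter~11 of \citet{R}. Since $p>2$, condition \eqref{cond} provides $R>0$ such that $rf(r)\le-r^2$ whenever $|r|\ge R$.

\begin{lemma}\label{sup}
Every $\theta\in\A$ satisfies $\|\theta\|_{L^\infty(\Omega)}\le R$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{sup}]
Let $u=u_\theta:\R\to\A$ and $h=\max(u-R,0)$. Where $h>0$ we have $f(u)\le-u\le-h$. Testing the equation with $h$ gives
\[
\tfrac12(\|h\|^2)'=-\|\nabla h\|^2+\langle f(u),h\rangle\le-\|h\|^2.
\]
Hence $\|h(0)\|\le e^s\|h(s)\|\le e^s\|u(s)\|$ for $s<0$. Letting $s\to-\infty$ yields $h(0)=0$, that is, $\theta\le R$ almost everywhere. The same argument applies to $-u$, which solves the equation with reaction term $r\mapsto-f(-r)$.
\end{proof}

\subsection{Gaps in the spectrum of the Laplacian}

The eigenvalues of $-\Delta$ on $\Omega$ are the numbers $4\pi^2(x^2+y^2)$ with $x,y\in\Z$, each of finite multiplicity. Fact (c) is the case $\gamma=3K$ of the next lemma. Its proof is folklore, and a quantitative version is due to \citet{Ri}.

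\begin{lemma}\label{gap}
For every $\gamma>0$ there is $\mu\ge\gamma$ at distance at least $\gamma$ from all eigenvalues of $-\Delta$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{gap}]
Choose distinct primes $q_j\equiv3\pmod4$, one for each integer $j$ with $|j|\le\gamma$. The Chinese remainder theorem gives an integer $m>\gamma$ with $m+j\equiv q_j\pmod{q_j^2}$ for all these $j$. Since $-1$ is not a square modulo $q_j$, if $q_j$ divides $x^2+y^2$ then it divides both $x$ and $y$, and so $q_j^2$ divides $x^2+y^2$. Hence none of the numbers $m+j$ is a sum of two squares, and we may take $\mu=4\pi^2m$.
\end{proof}

\end{document}
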